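# Exact Lifshitz tail of point scatterers in a strong magnetic field in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle in three dimensions is confined to the lowest Landau level and scattered by repulsive point impurities with Poisson positions and density $f$. We prove that its integrated density of states is given, at every energy, by the width of a resonance of a nonrandom radial equation. This determines the density of states at the spectral boundary up to a factor tending to one:
$$\rho(E)\sim \tfrac12\kappa^2 f\,E^{-3/2}\ln(1/E)\,e^{-S(E)} .$$
The action $S$ is an explicit integral. It and the constant $\kappa$ are fixed by the ground state of the radial equation at zero energy. The leading term of $S$ is Herbut's semiclassical estimate, and its third term contains a zero-point energy that the classical instanton action misses.

## 1. Introduction

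A strong magnetic field confines the transverse motion of a charged particle to the lowest Landau level (LLL). For uncorrelated disorder, the averaged density of states (DOS) then simplifies. Wegner [1] computed it in the plane for white noise, by noticing that the transverse integrals of perturbation theory cancel a count of Euler trails. Brézin, Gross and Itzykson [2] traced this loss of two dimensions to a supersymmetry and extended it to point scatterers. The planar case is studied further in [3,4], and the symmetry in [5]. In three dimensions the reduction leaves a functional integral along the field.

Herbut [6] treated that integral, for repulsive Poisson scatterers, by a variational saddle-point approximation. In the units of section 2 his estimate is
$$\ln\rho(E)\sim-\pi f E^{-1/2}\ln(1/E),\tag{1}$$
where $E$ is the distance to the spectral boundary. Leschke and Warzel [7] proposed the same law for the integrated DOS of the unprojected operator with short-range impurities, in analogy with the planar theorem of Erdős [8]. They report a lower bound of this form and an upper bound without the logarithm [9]. Long-range impurities are treated in [10]. These three-dimensional results concern the leading term of a logarithm, so they leave an exponentially large factor undetermined.

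Here we determine that factor for the model of [6], and we allow random strengths $\lambda$. Everything is expressed through the radial equation
$$-(x\psi')'+\big(W(x)-Ex\big)\psi=\mu\psi,\qquad W(x)=f\int_0^1\big\langle 1-e^{-t\lambda x}\big\rangle\frac{dt}{t},\tag{2}$$
with $\psi$ regular at $x=0$. For $E\le0$, let $\mu(E)$ be its lowest eigenvalue in $L^2(0,\infty)$. We prove that $\mu$ continues analytically and that the integrated DOS is
$$N(E)=-\frac1\pi\,\mathrm{Im}\,\mu(E+i0),\qquad E>0.\tag{3}$$

To state the tail, let $\mu_0=\mu(0)$, and let $u>0$ be the normalized ground state at $E=0$. With $\gamma$ Euler's constant, define
$$\ln a=\frac{\mu_0}{f}-\gamma-\langle\ln\lambda\rangle,\qquad v_0(x)=\frac{f\ln(x/a)}{x},$$
$$\kappa=\lim_{x\to\infty}u(x)\,x^{1/2}v_0(x)^{1/4}\exp\int_a^x\sqrt{v_0(t)}\,dt,\qquad S(E)=2\int_{x_-}^{x_+}\sqrt{v_0(x)-E}\;dx,\tag{4}$$
where $x_-<x_+$ are the roots of $v_0(x)=E$. Our main result is that, as $E\downarrow0$,
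$$N(E)=\big(1+o(1)\big)\frac{\kappa^2}{\pi}e^{-S(E)},\qquad \rho(E)=\big(1+o(1)\big)\frac{\kappa^2f}{2}\,\frac{\ln(1/E)}{E^{3/2}}\,e^{-S(E)}.\tag{5}$$
The formal reduction and its combinatorial mechanism are due to [1,2]. Computing a resonance width from a current follows [11,12]. The new steps are a proof of (3) for the three-dimensional model and the derivation of (5).

Section 2 integrates out the two transverse dimensions. Section 3 proves (3) and (5), and section 4 compares them with the semiclassical picture. The appendix constructs the resonance.

## 2. Two dimensions

We measure energy from $\hbar\omega_c/2$ and set $2\pi\ell^2=1$ and $\hbar^2/2m_\parallel=1$, where $\ell$ is the magnetic length. The transverse coordinate $w\in\mathbb C$ ranges over a square torus of integer area $M$, with magnetic periodic boundary conditions. Its LLL, $\mathcal L_M$, has dimension $M$. The projection kernel is the image sum
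$$P_M(w,w')=\sum_{b\in\sqrt M(\mathbb Z+i\mathbb Z)}e^{i\vartheta(b,w')}P(w,w'+b),\qquad P(w,w')=e^{\pi(w\bar w'-|w|^2/2-|w'|^2/2)},$$
with real phases and $\vartheta(0,w')=0$.

The scatterers $(w_j,z_j)$ form a Poisson process of density $f>0$, with $0<z_j<L$. Their strengths $\lambda_j>0$ are independent of the positions, independent and identically distributed, and bounded, with $\langle1/\lambda\rangle<\infty$. Brackets denote averages. The letters $C,c$ denote positive constants.

In this section $z$ is only a label. Let $\phi(z)$ be a continuous, centered, circular complex Gaussian process on $[0,L]$ with real continuous covariance $K(z,z')$. Define the positive semidefinite matrix
$$A_{ij}=\sqrt{\lambda_i\lambda_j}\,P_M(w_i,w_j)\,K(z_i,z_j).$$

**Proposition.** For $g\ge0$,
$$\lim_{M\to\infty}\frac1M\big\langle\ln\det(1+gA)\big\rangle=-\ln Z(g),\qquad Z(g)=\Big\langle\exp\Big(-\int_0^LW(g|\phi|^2)\,dz\Big)\Big\rangle.\tag{6}$$

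*Proof.* We first match the Taylor coefficients and then show that they determine both sides.

Expand $\langle\mathrm{tr}A^n\rangle$ according to which indices coincide. The terms with $k$ distinct scatterers are indexed by words of length $n$ that use all the letters $1,\dots,k$, with a factor $f^k/k!$. Read cyclically, a word defines a connected directed multigraph $G$. Let $n_{ij}$ be its number of edges $i\to j$, and let $d_i$ be the common in- and out-degree of $i$.

The strengths contribute $\prod_i\langle\lambda^{d_i}\rangle$. The labels contribute
$$I(G)=\int_{[0,L]^k}\prod_{i,j}K(z_i,z_j)^{n_{ij}}\,dz .$$
For the transverse integral, fix $w_1$ and let the other points range over the period square centered at it. We have $|P_M(w,w')|\le Ce^{-\mathrm{dist}(w,w')^2}$, and $G$ is connected, so dominated convergence applies. The planar product is translation invariant because in- and out-degrees agree. Hence
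$$\frac1M\int\prod_{i,j}P_M(w_i,w_j)^{n_{ij}}dw\;\longrightarrow\;\int_{w_1=0}\exp\Big(-\pi\sum_{i,j}w_i(d_i\delta_{ij}-n_{ij})\bar w_j\Big)dw=\frac1{T(G)} .$$
The last Gaussian integral is the inverse of a minor of the graph Laplacian. By the matrix-tree theorem, this minor $T(G)\ge1$ counts the spanning trees directed towards a fixed root.

By the BEST theorem [13], $G$ has $T(G)\prod_i(d_i-1)!$ Euler circuits. We choose a first edge and forget the labels of parallel edges. This shows that $G$ arises from $n\,T(G)\prod_i(d_i-1)!/\prod_{i,j}n_{ij}!$ words. The factors $T(G)$ cancel, as in [1], and
$$m_n:=\lim_{M\to\infty}\frac{\langle\mathrm{tr}A^n\rangle}{M}=n\sum_k\frac1{k!}\sum_{G}\mathrm{wt}(G),\qquad \mathrm{wt}(G)=f^kI(G)\frac{\prod_i(d_i-1)!\,\langle\lambda^{d_i}\rangle}{\prod_{i,j}n_{ij}!}.\tag{7}$$
The inner sum runs over connected graphs on $\{1,\dots,k\}$ with $n$ edges and equal in- and out-degrees.

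On the other side of (6), use
$$-W(gx)=f\sum_{d\ge1}\frac{(-gx)^d\langle\lambda^d\rangle}{d\cdot d!}.$$
In Wick's formula for $\langle\prod_i|\phi(z_i)|^{2d_i}\rangle$, exactly $\prod_i(d_i!)^2/\prod_{i,j}n_{ij}!$ pairings produce a given graph. Thus the Taylor series of $Z$ is the sum of $(-g)^n\mathrm{wt}(G)/k!$ over all such graphs, connected or not. The logarithm selects the connected ones:
$$\ln Z(g)=\sum_{n\ge1}(-g)^nm_n/n\quad\text{as formal series.}\tag{8}$$

Before the cancellation, $m_n$ is a sum over partitions $\Pi$ of an $n$-element set. Since $T(G)\ge1$, it is bounded by $C^n\sum_\Pi(fL)^{|\Pi|}$, and therefore $m_n\le C^nn!$ with a larger $C$.

Let $\alpha_i$ be the eigenvalues of $A$. The measures $M^{-1}\langle\sum_i\alpha_i\delta_{\alpha_i}\rangle$ have limiting moments $m_{n+1}$. By the bound just proved, they converge weakly to the unique measure $\sigma$ with these moments. The left side of (6) therefore exists and equals
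$$F(g)=\int\alpha^{-1}\ln(1+g\alpha)\,d\sigma(\alpha).$$

Both $F(g)$ and $\int W(g|\phi|^2)dz$ vanish at $g=0$ and have completely monotone derivatives. By Bernstein's theorem, $e^{-F}$ and $Z$ are Laplace transforms of probability measures on $[0,\infty)$. For $Z$ we may differentiate under the average: each derivative of the integrand is bounded in modulus by its value at $g=0$, which is integrable.

By (8), the two measures have the same moments,
$$\beta_n=\sum_\Pi\prod_{B\in\Pi}(|B|-1)!\;m_{|B|}\le C^n(n!)^2 .$$
Here we used $\prod_B|B|!\le n!$ and $\sum_\Pi\prod_B(|B|-1)!=n!$. Carleman's theorem [14] states that a measure on $[0,\infty)$ is determined by its moments if $\sum_n\beta_n^{-1/2n}=\infty$. This condition holds, so $e^{-F}=Z$. ∎

For $L=1$ and $K\equiv1/s$, the proposition describes the planar potential $V$ projected onto the LLL:
$$\lim_{M\to\infty}\frac1M\langle\ln\det(s+V)\rangle=-\ln\int_0^\infty e^{-sx-W(x)}dx .$$
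This is the known formula of [2].

## 3. Three dimensions

Let $H$ be the operator of the quadratic form
$$\int|\partial_z\Phi|^2\,d^2w\,dz+\sum_j\lambda_j|\Phi(w_j,z_j)|^2,\qquad \Phi\in\mathcal L_M\otimes H^1_0(0,L).$$
Let $N_{M,L}(E)$ be its mean number of eigenvalues up to $E$, divided by $ML$. For equal strengths this is the model of [6].

**Theorem 1.** As $M,L\to\infty$ in any manner, $N_{M,L}(E)$ converges for every $E>0$ to a continuous function $N(E)$. For $E,E'<0$,
$$\mu(E)-\mu(E')=\int_0^\infty\Big(\frac1{t-E'}-\frac1{t-E}\Big)N(t)\,dt.\tag{9}$$
Formula (3) holds for all $E>0$. The function $N$ is real analytic outside a discrete set of energies, which does not accumulate at $0$. In particular, the DOS $\rho=N'$ exists.

*Proof.* For $s>0$, take $K$ to be the Dirichlet Green function of $-\partial_z^2+s$. Let $H_0$ be the operator without scatterers. Its normalized counting function is $N^0_L(t)=\lfloor L\sqrt t/\pi\rfloor/L$, and $N_{M,L}\le N_L^0$.

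The resolvent formula for a finite-rank perturbation gives
$$\partial_s\ln\det(1+A)=\mathrm{tr}\big[(H+s)^{-1}-(H_0+s)^{-1}\big].$$
Write $D(s)=\langle\ln\det(1+A)\rangle/ML$ and $k(t)=(t+s')^{-1}-(t+s)^{-1}$. Integrating in $s$, we obtain
$$D(s)-D(s')=\int_0^\infty k(t)\,\big(N_{M,L}(t)-N^0_L(t)\big)\,dt.\tag{10}$$

The process $\phi$ is now a planar Brownian bridge from $0$ to $0$, with generator $\Delta/4$, reweighted by $\exp(-s\int|\phi|^2)$. By the Feynman–Kac formula,
$$Z(1)=\frac{e^{-LR}(0,0)}{e^{-LR_0}(0,0)},\qquad R_0=-\tfrac14\Delta+s|\phi|^2,\qquad R=R_0+W(|\phi|^2).$$
Both operators have discrete spectrum and a strictly positive radial ground state. On functions of $x=|\phi|^2$ we have $\Delta/4=\partial_xx\partial_x$. The ground state energies are therefore $\sqrt s$ for $R_0$ and $\mu(-s)$ for $R$. The proposition gives
$$\lim_{L\to\infty}\lim_{M\to\infty}D(s)=\mu(-s)-\sqrt s .$$
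Since $\int k(t)\sqrt t\,dt=\pi(\sqrt s-\sqrt{s'})$, equation (10) yields
$$\lim_{L\to\infty}\lim_{M\to\infty}\int k\,N_{M,L}\,dt=\mu(-s)-\mu(-s').$$

The order of the limits does not matter. A Dirichlet cut at a fixed $z$ imposes $M$ linear conditions. Hence $LN_{M,L}$ is superadditive in $L$, and $LN_{M,L}+1$ is subadditive. It follows that $|N_{M,L}-N_{M,L'}|\le1/L+1/L'$, uniformly in $M$ and in the energy.

Helly's theorem, the bound $N_{M,L}(t)\le\sqrt t/\pi$, and uniqueness of the Stieltjes transform now give a limit $N$ satisfying (9). Convergence holds at the continuity points of $N$. Formula (9) continues $\mu$ to the upper half-plane, and Stieltjes inversion gives (3) at the same points. Continuity and analyticity follow from parts (a) and (b) of the lemma below. ∎

To state the lemma, put $\nu=\mu-\mu_0$ and $y=\sqrt x\,\psi$. Equation (2) becomes
$$y''=(p+q)y,\qquad p=v-E,\qquad v=v_0-\frac\nu x,\qquad q=\frac{W-\mu_0}{x}-v_0-\frac1{4x^2}.\tag{11}$$
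For $\mathrm{Re}\,x>0$,
$$\int_0^1(1-e^{-tx})\frac{dt}t=\ln x+\gamma+\mathrm E_1(x),\qquad|\mathrm E_1(x)|\le\frac1{|x|}.$$
The definition of $a$ therefore makes $q=O(|x|^{-2})$.

We call $\mu$ a *resonance* if (2) has a nonzero solution that is regular at $0$ and decays along the ray $\arg x=\pi/4$.

**Lemma** (proved in the appendix).

(a) The boundary value $\mu(E+i0)$ exists for every $E>0$ and is a resonance. It is continuous in $E$, and analytic outside a discrete subset of $(0,\infty)$.

(b) For small $|E|$, this function continues holomorphically to the sector $|\arg E|<\pi/8$, where $\nu(E)=O(|E|)$.

(c) Fix a large $x_0$ and put $X=\frac54x_+$. For small $E\ge0$, the resonance functions $\psi_E$ can be normalized so that $\psi_E\to\psi_0$ locally uniformly as $E\downarrow0$, and
$$\sqrt x\,\psi_E=p^{-1/4}e^{-\xi}h,\qquad\xi(x)=\int_{x_0}^x\sqrt p\,dt,\qquad|h-1|+\big|h'/\sqrt p\big|\le C|x|^{-1/2}.\tag{12}$$
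For $E=0$ this holds on $[x_0,\infty)$. For $E>0$ it holds on $[x_0,\frac34x_+]$ and at $X$. The path to $X$ passes above $x_+$ on the semicircle of radius $x_+/4$. Along it, $|p|\ge c(|v|+E)$ and $-5\pi/4\le\arg p\le\pi/4$.

At $E=0$, part (c) shows that the limit $\kappa$ in (4) exists and is positive. It also gives
$$\int_0^\infty|\psi_0|^2dx=\kappa^{-2}e^{2J},\qquad J=\int_a^{x_0}\sqrt{v_0}\,dx.\tag{13}$$

**Theorem 2.** Both formulas (5) hold as $E\downarrow0$. Moreover, if $\Lambda>1$ solves $\Lambda-\ln\Lambda=\ln(f/aE)$, then
$$S(E)=\frac{\pi f}{\sqrt E}\Big(\Lambda-2\ln2+O(1/\Lambda)\Big).\tag{14}$$

*Proof.* **The action.** We have $x_+=f\Lambda/E$ and $\Lambda\sim\ln(1/E)$. Integration over the level sets of $v_0$ gives
$$S(E)=\int_E^{\max v_0}\frac{x_+(t)-x_-(t)}{\sqrt{t-E}}\,dt .$$
Let $b(t)$ be $f\Lambda(t)/t$ times a smooth cutoff equal to $1$ near $t=0$. Since $x_-(t)$ is analytic at $0$,
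$$S(E)=\sqrt E\int_0^\infty b\big(E(1+r)\big)\frac{dr}{\sqrt r}+\text{a function smooth at }E=0 .$$
From $t\Lambda'(t)=-\Lambda/(\Lambda-1)$ we get $b^{(k)}(t)\sim(-1)^kk!\,f\Lambda(t)\,t^{-k-1}$ for $k\le2$. Dominated convergence then gives
$$S\sim\frac{\pi f\Lambda}{E^{1/2}},\qquad S'\sim-\frac{\pi f\Lambda}{2E^{3/2}},\qquad S''\sim\frac{3\pi f\Lambda}{4E^{5/2}}.\tag{15}$$

For $r\le E^{-1/2}$ we also have $\Lambda(E(1+r))=\Lambda-(1+O(1/\Lambda))\ln(1+r)$. Larger $r$ contribute a relative error $O(E^{1/4})$. Now (14) follows from
$$\int_0^\infty\frac{dr}{(1+r)\sqrt r}=\pi,\qquad\int_0^\infty\frac{\ln(1+r)}{(1+r)\sqrt r}\,dr=2\pi\ln2 .$$

**The current.** Multiply (2) by $\bar\psi_E$, integrate over $(0,X)$, and take the imaginary part. With (3) this gives
$$\pi N(E)\int_0^X|\psi_E|^2dx=\mathrm{Im}\,(y'\bar y)(X).\tag{16}$$
At $X$ we have $p=-(1+o(1))E/5$, so $-\sqrt p=(i+o(1))|p|^{1/2}$. Also $p'/p=O(1/X)=o(\sqrt E)$. By (12), the right side of (16) is $(1+o(1))e^{-2\mathrm{Re}\,\xi(X)}$.

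Along the path, $|p|\ge c/|x|$. Replacing $\nu$ by $0$ therefore changes $\xi(X)$ by
$$O\Big(|\nu|\int|x|^{-1/2}|dx|\Big)=O(E\sqrt{x_+})=o(1).$$
For $\nu=0$ we have $p/E=(1+o(1))x_+/x-1$ in the disc $|x-x_+|\le x_+/4$. By Rouché's theorem, $x_+$ is the only zero there. The semicircle can thus be collapsed onto the real axis, where $\sqrt p$ is real before $x_+$ and imaginary after it. Hence
$$2\,\mathrm{Re}\,\xi(X)=2\int_{x_0}^{x_+}\sqrt{v_0-E}\,dx+o(1)=S(E)-2J+o(1).\tag{17}$$

**The norm.** On $[x_0,\frac34x_+]$ we have $\mathrm{Re}\sqrt p\ge cx^{-1/2}$, so $|\psi_E|\le Ce^{-c\sqrt x}$. By dominated convergence, the integral of $|\psi_E|^2$ over $(0,\frac34x_+)$ tends to (13).

On $[\frac34x_+,X]$ we have $|p+q|\le E$. By Gronwall's inequality, $\sqrt E|y|+|y'|$ exceeds its value at $X$ by a factor of at most $e^{\sqrt Ex_+/2}$. Its value at $X$ is $O(e^{-S/2})$, and $S\sim\pi\sqrt E\,x_+$ by (15). This interval therefore contributes $o(1)$.

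Equations (13), (16) and (17) now give the first formula in (5).

**The derivative.** An asymptotic formula cannot be differentiated without further information, so we use analyticity. By part (b),
$$N(E)=\frac i{2\pi}\Big(\nu(E)-\overline{\nu(\bar E)}\Big)$$
extends $N$ to a bounded holomorphic function in the sector. Fix a small $E_0>0$ and put $S_0=S(E_0)$. In the disc $|E-E_0|\le E_0/4$, define
$$Q(E)=N(E)\exp\big(S_0+S'(E_0)(E-E_0)\big).$$

By (15), $|Q|\le e^{CS_0}$ throughout the disc. On the real diameter $|Q|\le C$, because $S$ is convex and $N\le Ce^{-S}$. Apply the maximum principle to $\ln|Q|$ in each half-disc. Near the center, the harmonic measure of the semicircle is at most $C|\mathrm{Im}\,E|/E_0$. Thus $Q$ is bounded, uniformly in $E_0$, on the smaller disc $|E-E_0|\le E_0/S_0$.

On the real points of the smaller disc, $Q\to\kappa^2/\pi$ as $E_0\downarrow0$, since $S''\cdot(E_0/S_0)^2\to0$. Rescale this disc to unit radius and apply Vitali's theorem. It gives $Q'(E_0)=o(S_0/E_0)=o(|S'(E_0)|)$. Therefore
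$$\rho(E_0)\,e^{S_0}=Q'(E_0)-S'(E_0)Q(E_0)=-(1+o(1))\frac{\kappa^2}{\pi}S'(E_0).$$
With (15), this is the second formula in (5). ∎

## 4. Discussion

Write $\varepsilon$ and $m$ for the dimensionless energy and mass in the action (12) of [6]. Then $E=2m\varepsilon$ and $\lambda=2m$, with the same $f$. Theorem 2 gives
$$\ln\rho=-\frac{\pi f}{\sqrt{2m\varepsilon}}\Big[\ln\frac f{4\varepsilon}+\ln\ln\frac f\varepsilon+\gamma-\frac{\mu_0}f+o(1)\Big].$$
The leading term proves (1). The energy dependence $E^{-3/2}\ln(1/E)$ of the prefactor, estimated roughly in [6], is also confirmed. The remainder in (14) does not tend to zero after multiplication by $E^{-1/2}$, so $S$ must be kept as an integral in (5).

The classical action of the instanton is $2\int\sqrt{W/x-E}\,dx$ and contains no $\mu_0$. Even the exact saddle point therefore misses a factor $\exp\big((1+o(1))\pi\mu_0/\sqrt E\big)$. Its exponent is the zero-point energy of the reduced problem times the length $\pi/\sqrt E$ of the instanton. Since $W(x)\le f\langle\lambda\rangle x$, we have $0<\mu_0\le\sqrt{f\langle\lambda\rangle}$. The term $\mu_0/f$ is thus small for weak scatterers.

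Theorem 1 also describes the large-mass limit raised in [6]. For equal strengths $\lambda\to\infty$, the potential $W-f(\ln\lambda+\gamma)$ decreases to $f\ln x$, and the shifted ground state energies converge. By (9) and the rescaling $x\to x/f$, the integrated DOS converges to $f\,n(E/f^2)$ at continuity points, with a function $n$ that has no parameters. The structure near the boundary therefore sits at $\varepsilon$ of order $f^2/2m$, and its shape does not depend on $f$. The planar thresholds at $f=1$ and $f=2$ leave no trace on this scale.

The proof relies on both the LLL projection and the zero range of the scatterers. It makes no claim about the unprojected operator of [7].

## 5. Appendix

We prove the lemma. Put $\omega=e^{i\pi/4}$ and
$$\Omega=\{|x|\ge x_0,\ 0\le\arg x\le\pi/4\},\qquad\Sigma=\{0\}\cup\{-\pi/8<\arg E<9\pi/8\}.$$
Let $\nu$ range over a bounded set and fix a small $\eta>0$. For $x_0$ large enough, on $\Omega$ we have
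$$v=(1+O(\eta))\frac{f\ln(|x|/a)}x,\qquad|v|\ge\frac1{|x|},\qquad|xv'|+|x^2v''|\le C|v|.\tag{18}$$

**The decaying solution.** Call a connected set $U\subset\Omega$ *good* if it contains the ray $x+\omega[0,\infty)$ from each of its points, and if on $U$
$$|p|\ge c(|v|+|E|),\qquad-5\pi/4\le\arg p\le\pi/4.\tag{19}$$
On a good set, $\mathrm{Re}(\omega\sqrt p)\ge c|x|^{-1/2}$. By (18), the function $\Psi=qp^{-1/2}-p^{-1/4}(p^{-1/4})''$ is $O(|x|^{-3/2})$ there.

We use the Liouville–Green construction [15]. If $\xi'=\sqrt p$, then $y=p^{-1/4}e^{-\xi}h$ solves (11) provided that
$$h(x)=1+\frac12\int_x^{x+\omega\infty}\big(1-e^{2\xi(x)-2\xi(t)}\big)\Psi(t)h(t)\,dt.\tag{20}$$
The kernel is bounded by $C|t|^{-3/2}$. The iteration series of this Volterra equation therefore converges uniformly, and it yields the bounds on $h$ and $h'$ in (12). The sum is holomorphic in $x$ in the interior of $U$. By dominated convergence, it inherits continuity and holomorphy in the parameters from $p$.

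The resulting solution decays at least like $e^{-c\sqrt{|x|}}$ along the rays. Every independent solution grows there [15]. We need three good sets.

1. *The ray $\omega[x_0,\infty)$, for all $E\in\Sigma$.* Here $\arg v=-\pi/4+O(\eta)$, while $\arg(-E)\in(-9\pi/8,\pi/8)$. The two directions differ by at most $7\pi/8+O(\eta)$, which gives (19).

2. *All of $\Omega$, for $E\le0$.* Here $-\pi/4-O(\eta)\le\arg v\le O(\eta)$, which gives (19). The real part of $\xi$ also grows at least like $c\sqrt{|x|}$ along radial rays. So $y$ decays throughout $\Omega$, including the real axis.

3. *For small $E>0$, the points of $\Omega$ whose rays avoid the disc $|x-x_+|<x_+/8$.* For $x_+/4\le|x|\le4x_+$ we have $v/E=(1+o(1))x_+/x$. For smaller $|x|$ we have $|v|\ge2E$, and for larger $|x|$ we have $|v|\le E/2$. This proves the first bound in (19) outside the disc, with $c$ independent of $\eta$. The second follows from $\mathrm{Im}\,p=\mathrm{Im}\,v\le O(\eta)|v|$. This set contains $[x_0,\frac34x_+]$, the semicircle in part (c), and $X$.

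The last two sets contain the first, and (20) is the same equation on it. All three constructions therefore give the same solution. The base point of $\xi$ affects only its normalization. We take this point to be $\omega x_0$ in general, and $x_0$ when $|E|$ is small.

**Resonances.** Since $W$ is entire, (2) has a regular solution $\psi_{\rm reg}$ with $\psi_{\rm reg}(0)=1$, entire in $x$, $E$ and $\mu$. Let $\mathcal D(E,\nu)$ be the Wronskian of $\sqrt x\,\psi_{\rm reg}$ and $y$. Its zeros are the resonances. It is continuous for $E\in\Sigma$, holomorphic in $\nu$, and jointly holomorphic for $E\ne0$.

By the second good set, the eigenvalue $\mu(E)$ is a resonance for $E\le0$. By the identity theorem, its continuation (9) is a resonance for $\mathrm{Im}\,E>0$.

**Proof of (b) and (c).** Green's identity shows that $\partial_\nu\mathcal D(0,0)$ is a nonzero multiple of $\int_0^\infty u^2dx$. The zero at $\nu=0$ is therefore simple. By Rouché's theorem, for small $E\in\Sigma$ there is a unique nearby zero $\nu(E)$. It is holomorphic for $E\ne0$ and tends to $0$ with $E$.

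The variational principle gives $\mu(E)\to\mu_0$ as $E\uparrow0$. Hence $\mu_0+\nu(E)=\mu(E)$ for small negative $E$, and consequently for small $E$ in the upper half-plane. This is the continuation claimed in (b).

Put $\psi_E=y/\sqrt x$. Its Cauchy data at $\omega x_0$ are continuous in $E$, so $\psi_E\to\psi_0$ locally uniformly. Together with the second and third good sets, this proves (c).

Green's identity along the ray $\Gamma=\omega[0,\infty)$ gives
$$\nu(E)\int_\Gamma u\,\psi_E\,dx=-E\int_\Gamma x\,u\,\psi_E\,dx .$$
Both integrals converge as $E\to0$, by the uniform decay on $\Gamma$. The first tends to a nonzero multiple of $\int_\Gamma u^2dx$. This equals $\int_0^\infty u^2dx=1$ by Cauchy's theorem and the decay of $u$ in $\Omega$. Thus $\nu(E)=O(|E|)$, which completes (b).

**Proof of (a).** Let $E$ be near $E_0>0$, let $\mu$ be any resonance, and normalize $\chi(t)=\psi(\omega t)$ in $L^2(0,\infty)$. Then
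$$\mu=\bar\omega\int_0^\infty t|\chi'|^2dt+\int_0^\infty\big(W(\omega t)-E\omega t\big)|\chi|^2dt .$$
The function $\mathrm{Im}\,W(\omega t)$ is bounded, while $\bar\omega$ and $-E\omega$ have strictly negative imaginary parts. Taking imaginary parts therefore gives
$$\int_0^\infty t\,\big(|\chi'|^2+|\chi|^2\big)\,dt\le C(1+|\mathrm{Im}\,\mu|).$$
Since $|W(\omega t)|\le Ct$, it follows that $|\mu|\le C(1+|\mathrm{Im}\,\mu|)$. In particular, large real $\mu$ are not resonances. So $\mathcal D(E_0,\cdot)$ does not vanish identically, and the resonances at $E_0$ are isolated.

By (9), $\mathrm{Im}\,\mu(E)$ is the Poisson integral of $-\pi N$, so it is locally bounded. Hence $\mu(E)$ stays bounded as $E\to E_0$ in the upper half-plane. Its set of limit points is connected and consists of resonances at $E_0$, so it is a single point. This proves that $\mu(E+i0)$ exists, is continuous, and is a resonance.

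By the Weierstrass preparation theorem, near $E_0$ this boundary value is a root of a polynomial with holomorphic coefficients. We may take the polynomial to have no repeated factors. The root is then analytic away from the isolated zeros of the discriminant. ∎
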